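\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\inv}{\operatorname{inv}}

\begin{document}

\title{A short proof of functorial resolution by torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of W{\l}odarczyk's theorems on functorial principalization and on embedded and nonembedded resolution by cobordant blow-ups, with simple normal crossings (SNC) divisors, in characteristic zero.

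We record the maximal admissible center together with a few identities relating its coordinates to derivatives of elements of the ideal. These identities hold on a Zariski neighborhood and pass to smooth pull-backs and to the full cobordant blow-up. One comparison lemma then gives the uniqueness of the center and the semicontinuity, functoriality and decrease of the invariant. The proof uses no coefficient ideals, no integral closures and no induction on dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Weighted blow-ups make it possible to resolve singularities in characteristic zero by improving the worst singular locus at every step. This was discovered by Abramovich, Temkin and W{\l}odarczyk \cite{ATW} and by McQuillan \cite{McQ}, with an invariant that goes back to Bierstone and Milman \cite{BM}. W{\l}odarczyk \cite{W22} replaced the stacks of these papers by smooth schemes with torus actions, using \emph{cobordant blow-ups} (see also \cite{QR}). He also refined the invariant so that the exceptional divisor is SNC.

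The proof in \cite{W22} develops maximal contact and coefficient ideals for rational Rees algebras, and follows both through a blow-up. Existence of the center, semicontinuity and decrease of the invariant are then proved by separate inductions on dimension. Coefficient ideals also underlie Temkin's account \cite{Tem25}, the extension to quasi-excellent schemes \cite{W26}, and the SNC resolution of \cite{ABQTW}, which is deduced from \cite{ATW} and \cite{Quek}.

The closest work to ours, and the most elementary that we know, is that of Brais \cite{Brais}. He reads the center off the Newton polyhedron and so avoids coefficient ideals. He works without a boundary divisor, and he establishes functoriality, the global center and the passage to the weighted normal cone in further separate steps.

The simplification proposed here is to keep a record of how the center was found. In the absence of a divisor, this record consists of one identity
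\[
x_i=\delta_1\cdots\delta_m f,\qquad f\in\cI,
\]
for each coordinate $x_i$ of the center, where the $\delta$'s are derivations that kill prescribed earlier coordinates. We call coordinates with such a record a \emph{certified chart}. The proof has three steps.
\begin{enumerate}
\item Certified charts exist (Proposition \ref{exist}).
\item A certified chart on $U$ dominates every admissible center at every point of $U$, whether or not the point lies on its own center (Lemma \ref{compare}).
\item After multiplication by powers of $t$, the same identities certify a chart on the whole full cobordant blow-up of $U$ (Lemma \ref{inherit}).
\end{enumerate}
Applied on $X$, step (2) gives uniqueness, semicontinuity and gluing. Applied on a pull-back, it gives functoriality. Applied on the blow-up, it gives the decrease of the invariant. The SNC divisor costs one clause in the definition and a few lines in steps (1) and (2).

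Our contribution is the notion of a certified chart and this use of it. The invariant, the centers and the blow-ups are those of \cite{W22}. So are the ideas of deriving uniqueness from admissibility and of showing that the worst locus of the full blow-up is its vertex. The construction in step (1) is Brais's Method~1, with a rule added for divisorial coordinates. Lemma \ref{basic} and the rescaling of derivations in step (3) appear in some form in \cite{ATW,W22,Brais}. The transport of Brais's construction to a point of the vertex is also indicated in \cite{HM}. No result of these papers is assumed below. Apart from basic facts on smooth morphisms and torus quotients, we quote only Luna's slice theorem, to identify the singularities of the final quotient.

\subsection{Main Theorems}

Schemes are of finite type over a field $K$ of characteristic zero. We put $T_i=\GG_m^i$. Centers, cobordant blow-ups and the weighted blow-ups of quotients are defined in Section \ref{geometry}.

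A sequence of cobordant blow-ups attached to some data on $X$ is \emph{functorial} if it has the following two properties.
\begin{itemize}
\item Let $\widetilde X\to X$ be a smooth morphism or a base change to an extension of $K$. Then the sequence pulls back to the sequence of the pulled-back data, with trivial steps possibly inserted if the morphism is not surjective. A trivial step has empty center and multiplies all later terms by $\GG_m$.
\item A group action preserving the data lifts to the sequence and preserves the centers.
\end{itemize}

\subsubsection{Functorial principalization}

\begin{theorem}[\cite{W22}]\label{principalization}
To an ideal $\cI$ on a smooth scheme $X$ with an SNC divisor $E$ one can attach a functorial sequence of cobordant blow-ups
\[
X=X_0\leftarrow X_1\leftarrow\cdots\leftarrow X_r=X'
\]
whose smooth weighted centers lie in the zero loci of the controlled transforms $\cI_i$ of $\cI$, and which has the following properties.
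\begin{enumerate}
\item $X_i$ is smooth, $T_i$ acts on it with finite stabilizers, and there is a geometric quotient $X_i/T_i$.
\item The total transform $E_i$ of $E$, which includes the exceptional divisors, is SNC and $T_i$-stable.
\item The center on $X_i$ is $T_i$-stable and adapted to $E_i$.
\item $\cI\cO_{X'}=\cO_{X'}(-D')$ for a divisor $D'$ supported on $E_r$, and $X'\smallsetminus D'=(X\smallsetminus V(\cI))\times T_r$.
\item The schemes $X_i/T_i$ and the stacks $[X_i/T_i]$ form sequences of weighted blow-ups. The ideal $\cI$ becomes invertible on $X'/T_r$, and it defines a divisor with SNC support on $[X'/T_r]$.
\end{enumerate}
\end{theorem}

\subsubsection{Embedded desingularization}

\begin{theorem}[\cite{W22}]\label{embedded}
To a closed subscheme $Y$ of a smooth scheme $X$ with an SNC divisor $E$ one can attach a functorial sequence of cobordant blow-ups $X=X_0\leftarrow\cdots\leftarrow X_r=X'$ satisfying {\rm(1)--(3)} above, such that the following hold.
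\begin{enumerate}
\item The strict transforms $Y_i$ of $Y$ are $T_i$-stable.
\item Each center lies in the locus where $Y_i$ is singular or not transverse to $E_i$.
\item $Y'=Y_r$ is smooth and transverse to $E_r$.
\item The sequence induces weighted blow-ups of the geometric and the stack-theoretic quotients. The subscheme $Y'/T_r\subset X'/T_r$ has abelian quotient singularities, and the substack $[Y'/T_r]\subset[X'/T_r]$ is smooth.
\end{enumerate}
\end{theorem}

Degenerate data are allowed in both theorems. The process deletes the components of $X$ on which $\cI=0$, and the components of $Y$ that lie in $E$ or are generically nonreduced.

\subsubsection{Nonembedded desingularization}

\begin{theorem}[\cite{W22}]\label{nonembedded}
To a reduced scheme $Y$ one can attach a functorial sequence of cobordant blow-ups $Y=Y_0\leftarrow\cdots\leftarrow Y_r=Y'$ with the following properties.
\begin{enumerate}
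\item $Y'$ is smooth.
\item $T_i$ acts on $Y_i$ with finite stabilizers and a geometric quotient $Y_i/T_i$.
\item The preimage in $Y'$ of the singular locus of $Y$ is a $T_r$-stable SNC divisor.
\item The preimage of the nonsingular locus $Y^{ns}$ is $Y^{ns}\times T_r$.
\item The $Y_i/T_i$ and the $[Y_i/T_i]$ form sequences of weighted blow-ups. The scheme $Y'/T_r$ has abelian quotient singularities, and $[Y'/T_r]$ is smooth.
\end{enumerate}
\end{theorem}

\section{Weighted Centers and Cobordant Blow-ups}\label{geometry}

This section fixes the language and proves some standard facts. Points are closed points, derivations are $K$-linear, and $X$ is smooth with an SNC divisor $E$.

\subsection{Weighted Coordinates}

\subsubsection{The filtration}
\emph{Coordinates} on an open set $U\subset X$ are the components of an \'etale map $x=(x_1,\dots,x_n)\colon U\to\AA^n$. We write $\partial_1,\dots,\partial_n$ for the dual derivations. Rational \emph{weights}
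\[
w_1\ge\dots\ge w_k>0=w_{k+1}=\dots=w_n
\]
define a multiplicative filtration of $\cO_U$ by the ideals
\[
F_a=(x^\alpha\mid w\cdot\alpha\ge a),\qquad a\in\QQ .
\]
We call $k$ the \emph{length} and $V(x_1,\dots,x_k)$ the \emph{support}. Off the support the filtration is \emph{trivial}, that is, all $F_a$ are the unit ideal.

A derivation \emph{has level $j$} if it kills $x_1,\dots,x_{j-1}$. It then has every smaller level too.

\begin{lemma}\label{basic}
Let $(x,w)$ be weighted coordinates. In {\rm(2)} and {\rm(3)}, let $p$ be a point of the support and let $g\in\cO_{X,p}$.
\begin{enumerate}
\item If $\delta$ has level $j$, then $\delta F_a\subset F_{a-w_j}$.
\item $g\in F_{a,p}$ if and only if $\partial^\alpha g(p)=0$ whenever $w\cdot\alpha<a$.
\item Suppose that $w_l>0$, $g\in F_{w_l,p}$ and $\partial_lg(p)\neq0$. Then replacing $x_l$ by $g$ gives coordinates near $p$ with the same filtration.
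\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\delta(hx^\alpha)=\delta(h)x^\alpha+h\sum_{l\ge j}\alpha_l x^{\alpha-e_l}\delta(x_l)$, and $w_l\le w_j$ for $l\ge j$.

(2) Membership can be tested in $\widehat\cO_{X,p}=\kappa(p)[[x-x(p)]]$. There $F_a$ generates a monomial ideal, and the coefficients of $g$ are $\partial^\alpha g(p)/\alpha!$.

(3) The new functions are coordinates by the Jacobian criterion. Their filtration $F'$ is contained in $F$ near $p$. In $\widehat\cO_{X,p}$ write $g=\varepsilon x_l+h$, where $\varepsilon$ is a unit and $h$ is a series in the other variables. All monomials of $h$ have weight at least $w_l$. Hence $x_l=\varepsilon^{-1}(g-h)$ lies in $F'_{w_l}$ near $p$, and $F\subset F'$.
\end{proof}

\subsection{The Resolution Invariant}

\subsubsection{Charts}
Coordinates on $U$ are \emph{adapted} to $E$ if they are divided into \emph{free} and \emph{divisorial} ones, and the product of the divisorial ones is an equation of $E\cap U$. As in \cite{W22}, we adjoin to $\QQ$ symbols $a_+$ and $\infty$, with $a<a_+<a'<\infty$ for rational $a<a'$. For adapted weighted coordinates put
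\[
b_i=\begin{cases}1/w_i&\text{if $i\le k$ and $x_i$ is free,}\\
(1/w_i)_+&\text{if $i\le k$ and $x_i$ is divisorial,}\\
\infty&\text{if $i>k$.}\end{cases}
\]
We call $(x,w)$ a \emph{chart} if $b_1\le b_2\le\cdots$. Its \emph{invariant} is $\inv(x,w)=(b_1,b_2,\dots)$. Invariants are ordered lexicographically, and we omit the entries $\infty$ when writing them.

\begin{definition}\label{definv}
A chart is \emph{admissible} for an ideal $\cI$ at $p$ if $p$ lies in its support and $\cI_p\subset F_{1,p}$. For $p\in V(\cI)$, let $\inv_p(\cI)$ be the largest invariant of a chart admissible at $p$. An admissible chart attaining it is \emph{maximal} at $p$.
\end{definition}

The maximum exists by Proposition \ref{center}. Directly from the definition,
\begin{equation}\label{monotone}
\inv_p(\cJ)\le\inv_p(\cI)\qquad\text{if $\cI\subset\cJ$ and $p\in V(\cJ)$.}
\end{equation}

\subsection{Cobordant Blow-ups}

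\subsubsection{Definition}
A \emph{center} adapted to $E$ is a family of ideals $(F_a)_{a\in\QQ}$ on $X$ that is locally either trivial or the filtration of a chart. In the language of \cite{W22}, the $F_a$ are the graded pieces of a Rees center. The support $Z$ of a center is smooth and closed. Let $N$ be the least common denominator of the weights, and put
\[
R=\bigoplus_{m\in\ZZ}F_{m/N}\,t^m\subset\cO_X[t^{\pm1}],\qquad s=t^{-1}.
\]
The \emph{full cobordant blow-up} is $\sigma\colon B=\Spec_XR\to X$, with the $\GG_m$-action given by the grading. Its \emph{vertex} is $V(R_{>0})$ and its \emph{exceptional divisor} is $D=V(s)$. The \emph{cobordant blow-up} $B_+$ is the complement of the vertex. The divisor $D$ lies over $Z$, and
\begin{equation}\label{offD}
B\smallsetminus D=X\times\GG_m,\qquad B_+\smallsetminus D=(X\smallsetminus Z)\times\GG_m .
\end{equation}

\subsubsection{Local description}\label{local}
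On a chart put $x_j'=t^{Nw_j}x_j$. Then
\begin{equation}\label{monomial}
t^mx^\alpha=s^{Nw\cdot\alpha-m}\,x'^\alpha ,
\end{equation}
so $R=\cO_U[x',s]$ and the vertex is $V(x_1',\dots,x_k')$. For $U=\AA^n$ this is the polynomial ring $K[x',s]$. The general case arises from this one by the \'etale base change $U\to\AA^n$. Hence $B$ is smooth, and $(x',s)$ are coordinates on all of $\sigma^{-1}(U)$.

The \emph{total transform} of $E$ is the reduced divisor $\sigma^{-1}(E)\cup D$. Its equation is the product of $s$ and the $x_j'$ with $x_j$ divisorial. So it is SNC, and we declare these coordinates divisorial.

\subsubsection{Transforms}
If $\cI\subset F_1$, the \emph{controlled transform} of $\cI$ is the ideal $\sigma^c(\cI)=t^N\cI\cdot\cO_B$. Thus $\cI\cO_B=s^N\sigma^c(\cI)$.

The \emph{strict transform} of a closed subscheme $Y\subset X$ is the schematic closure of $Y\times\GG_m$ in $B$, or its intersection with $B_+$. If $\cI_Y\subset F_1$, its ideal contains $\sigma^c(\cI_Y)$. The closure equals $\Spec_Y\bigoplus_m(F_{m/N}\cO_Y)t^m$, so it depends only on $N$ and the filtration induced on $Y$. When $Z\subset Y$, the strict transform in $B_+$ is called the \emph{cobordant blow-up of $Y$} at the induced center.

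\subsubsection{Quotients}
Call an action of a split torus $T$ on a scheme $Y$ \emph{good} if the stabilizers are finite and there is an invariant affine morphism $\pi\colon Y\to Y/T$, with $\cO_{Y/T}=(\pi_*\cO_Y)^T$, whose geometric fibers are orbits.

A $T$-stable center on $Y$, with algebra $R$, defines \emph{weighted blow-ups} of both quotients. That of $Y/T$ is $\Proj(\pi_*R_{\ge0})^T$. That of $[Y/T]$ is the quotient stack of $\Spec_YR_{\ge0}\smallsetminus V(R_{>0})$ by $T\times\GG_m$. Here $T$ acts on $R$ fixing $t$.

\begin{lemma}\label{quotient}
Suppose that the action of $T$ on $Y$ is good, and let $B_+\to Y$ be the cobordant blow-up of a $T$-stable center. Then the action of $T\times\GG_m$ on $B_+$ is good. Its geometric and stack-theoretic quotients are the two weighted blow-ups above.
\end{lemma}

\begin{proof}
We may assume that $Y$ is affine and $K$ is algebraically closed. For $h\in R_m$ with $m>0$ we have $R_h=(R_{\ge0})_h$, since $s=(hs)/h$. This proves the claim about stacks.

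Let $q\in B_+$ lie over $p$. Choose a $T$-semiinvariant $h\in R_m$, $m>0$, with $h(q)\ne0$. After passing to a power, its character $\chi$ is trivial on the finite stabilizer $T_p$. The closed orbit $Tp$ then carries a nowhere vanishing function of character $\chi^{-1}$, which lifts to a semiinvariant function on $Y$. Multiplying by it, we make $h$ invariant under $T$.

Thus $B_+$ is covered by the sets $\Spec R_h$ with $h\in R_m^T$ and $m>0$. Their rings of invariants are those of the standard affine pieces of $\Proj R_{\ge0}^T$. The stabilizer of $q$ lies in $T_p\times\mu_m$. So all orbits have the same dimension, and are therefore closed. Each fiber of an affine quotient by a torus contains exactly one closed orbit, so the fibers are orbits.
\end{proof}

\section{Resolution Algorithm via Certified Charts}

\subsection{Certified Charts}

\subsubsection{Witnesses}
Fix an ideal $\cI$ on $X$.

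\begin{definition}\label{witness}
Let $(x,w)$ be adapted weighted coordinates on $U$. A \emph{witness} for an index $i\le k$ consists of a section $f\in\cI(U)$ and derivations $\delta_0,\dots,\delta_m$ of $\cO_U$, $m\ge0$, with levels
\[
j_0=i,\qquad j_1,\dots,j_m\le i,
\]
such that the following hold for $g=\delta_1\cdots\delta_mf$.
\begin{itemize}
\item[(W1)] $w_{j_0}+w_{j_1}+\dots+w_{j_m}=1$.
\item[(W2)] $\delta_0g$ is a unit, and $\delta_0$ kills every divisorial coordinate other than $x_i$.
\item[(W3)] If $x_i$ is free, then $x_i=g$.
\end{itemize}
A chart on $U$ is \emph{certified} for $\cI$ if $\cI|_U\subset F_1$ and every $i\le k$ has a witness.
\end{definition}

A witness for $i$ refers only to $x_1,\dots,x_i$, their weights, and the divisorial coordinates. It survives any change of the later free coordinates and the later weights.

\subsubsection{Existence}

\begin{proposition}\label{exist}
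Every $p\in V(\cI)$ lies in the support of a certified chart.
\end{proposition}

\begin{proof}
We work with germs at $p$, since the finitely many conditions involved then hold on a neighborhood. Start with adapted coordinates vanishing at $p$, all of weight $1$. Before step $i=1,\dots,n$ we have $\cI_p\subset F_{1,p}$, equal weights $w_i=\dots=w_n>0$, and witnesses for all indices below $i$.

\emph{Lower the remaining weights.} Let $\Lambda$ be the set of $\alpha$ such that $\partial^\alpha f(p)\ne0$ for some $f\in\cI_p$. By Lemma \ref{basic}(2), the inclusion $\cI_p\subset F_{1,p}$ says that $w\cdot\alpha\ge1$ on $\Lambda$. Consider the numbers
\[
\frac{1-\sum_{j<i}w_j\alpha_j}{\alpha_i+\dots+\alpha_n},\qquad\text{where }\alpha\in\Lambda\text{ and }\sum_{j<i}w_j\alpha_j<1 .
\]
If there are none, set $w_i=\dots=w_n=0$ and stop. Otherwise there is a largest one, because the numerators take finitely many values and the denominators are positive integers. Lower the common weight $w_i=\dots=w_n$ to this number. In both cases we still have $\cI_p\subset F_{1,p}$.

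\emph{Find a witness.} Call $x_l$, $l\ge i$, a \emph{candidate} if some $\alpha\in\Lambda$ has $w\cdot\alpha=1$ and $\alpha_l>0$. A candidate exists by the choice of the weight. Pick one, free if possible, and renumber so that it is $x_i$. Take such an $\alpha$ and $f\in\cI_p$ with $\partial^\alpha f(p)\ne0$, and put
\[
g=\partial^{\alpha-e_i}f,\qquad\delta_0=\partial_i .
\]
Give $\partial_j$ the level $\min(j,i)$. Since $w_{\min(j,i)}=w_j$, conditions (W1) and (W2) hold, and $g\in F_{w_i,p}$. If $x_i$ is free, replace it by $g$. This achieves (W3), and by Lemma \ref{basic}(3) it does not change $F$. Step $i$ is complete.

It remains to see that $b_i\le b_{i+1}$. This is clear unless $x_i$ is divisorial and $w_{i+1}=w_i$. In that case step $i$ replaced no coordinate and step $i+1$ lowered no weight. So $x_{i+1}$ was already a candidate at step $i$, and it too is divisorial.
\end{proof}

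\subsubsection{The comparison lemma}

\begin{lemma}\label{compare}
Let $(x,w)$ be a certified chart on $U$, with invariant $b$. Let $(y,u)$ be a chart admissible at some point $q\in U$, with invariant $c\ge b$. Then $c=b$, the point $q$ lies in the support of $(x,w)$, and the two filtrations agree near $q$.
\end{lemma}

\begin{proof}
Let $G$ be the filtration of $(y,u)$, and let $k$ be the length of $(x,w)$. For $i=1,\dots,k$ we show that $c_i=b_i$, and we arrange that $y_i=x_i$ without changing $c$ or the germ of $G$ at $q$. This suffices, because $c\ge b$ then forces $c_{k+1}=\infty$.

Suppose this is done for the indices below $i$. Then $c_i\ge b_i$, so $u_j\le w_j$ for all $j\le i$. Moreover, the levels up to $i$ have the same meaning for $y$ as for $x$. Take a witness for $i$. Since $f\in G_{1,q}$, Lemma \ref{basic}(1) and (W1) give
\[
g\in G_{w_i,q}.
\]
By (W2) and the chain rule,
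\[
0\ne(\delta_0g)(q)=\sum_l\frac{\partial g}{\partial y_l}(q)\cdot(\delta_0y_l)(q).
\]
Choose a nonzero term. Its first factor gives $u_l\ge w_i$, by Lemma \ref{basic}(2). Its second factor gives $l\ge i$, since $\delta_0$ has level $i$, and so $u_l\le u_i\le w_i$. Therefore
\[
u_l=w_i\qquad\text{and}\qquad b_i\le c_i\le c_l .
\]

If $y_l$ is free, then $b_i\le c_l=1/w_i$. So $x_i$ is free, and $x_i=g$. By Lemma \ref{basic}(3) we may replace $y_l$ by $x_i$.

If $y_l$ is divisorial, it defines a component of $E$ through $q$, so near $q$ it is a unit times a divisorial $x_j$. As $(\delta_0y_l)(q)\ne0$, condition (W2) forces $j=i$. Again we may replace $y_l$ by $x_i$.

In both cases $b_i=c_l$, hence $b_i=c_i=c_l$. Exchanging $y_i$ and $y_l$ completes the step.
\end{proof}

\subsubsection{Transforms of certified charts}

\begin{lemma}\label{inherit}
Let $(x,w)$ be a chart on $U$, certified for $\cI$, with invariant $b$.
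\begin{enumerate}
\item On the full cobordant blow-up of $U$ at its filtration, the coordinates $(x',s)$ with weights $(w,0)$ form a chart certified for $\sigma^c(\cI)$. Its invariant is $b$ and its support is the vertex.
\item The pull-back of $(x,w)$ by a smooth morphism or a field extension, completed locally by free coordinates of weight $0$, is certified for the pull-back of $\cI$. Its invariant is $b$.
\item On $U\times\AA^1$, with a new free coordinate $z$, the coordinates $(z,x)$ with weights $(1,w)$ form a chart certified for $(z)+\cI$. Its invariant is $(1,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{monomial}, $\sigma^c(\cI)$ lies in the ideal $(x'^\alpha\mid w\cdot\alpha\ge1)$. Take a witness for $i$, extend its derivations to $\cO_U[t^{\pm1}]$ so that they kill $t$, and put
\[
f'=t^Nf,\qquad\delta_\nu'=t^{-Nw_{j_\nu}}\delta_\nu\quad(0\le\nu\le m).
\]
By Lemma \ref{basic}(1), $\delta_\nu'$ preserves $R$, so it is a derivation on $B$. It kills $s$, and it kills $x_l'$ whenever $\delta_\nu$ kills $x_l$. By (W1),
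\[
g':=\delta_1'\cdots\delta_m'f'=t^{Nw_i}g,\qquad\delta_0'g'=\delta_0g .
\]
So these data are a witness for $i$ on $B$.

(2), (3) Pull back the witnesses, lifting the derivations so that they kill the new coordinates. In (3) all indices and levels go up by one, and $w_1\le1$ by (W1). The coordinate $z$ has the witness $f=z$, $m=0$, $\delta_0=\partial/\partial z$.
\end{proof}

\subsection{Properties of the Invariant and the Resolution Principle}

\subsubsection{The canonical center}
A \emph{stratum} of $\cI$ is a level set of $p\mapsto\inv_p(\cI)$ in $V(\cI)$.

\begin{proposition}\label{center}
Let $\cI$ be an ideal on $X$.
\begin{enumerate}
\item For $p\in V(\cI)$ the invariant $\inv_p(\cI)$ exists, and all charts maximal at $p$ have the same filtration near $p$.
\item If $(x,w)$ is certified on $U$, then $\inv_q(\cI)\le\inv(x,w)$ for all $q\in U\cap V(\cI)$, with equality exactly on the support. In particular, the invariant is upper semicontinuous.
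\item Let $Z\subset V(\cI)$ be a closed set that coincides with a stratum near each of its points. There is a unique center with support $Z$ given by a maximal chart at each point of $Z$. We call it the \emph{canonical center} along $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
A certified chart is admissible at all points of its support. So (1) and (2) follow from Proposition \ref{exist} and Lemma \ref{compare}. For (3), cover $Z$ by certified charts $U$ with support $Z\cap U$. On overlaps their filtrations agree along $Z$ by (1), and are trivial off $Z$. Hence they glue with the trivial filtration on $X\smallsetminus Z$.
\end{proof}

\subsubsection{The descending chain condition}

\begin{lemma}\label{dcc}
For each $n$, the invariants of length at most $n$, taken over all $X$, $E$, $\cI$ and $p$, form a well-ordered set.
\end{lemma}

\begin{proof}
By (W1) we have $1/w_i=m_i/(1-\sum_{j<i}m_jw_j)$ with integers $m_j\ge0$ and $m_i\ge1$. Once $b_1,\dots,b_{i-1}$ are fixed, there are finitely many possible positive denominators, so $b_i$ ranges over a well-ordered set. In a nonincreasing sequence of invariants, the first $n$ entries therefore stabilize one after another.
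\end{proof}

\subsubsection{Functoriality}

\begin{lemma}\label{funct}
Strata, their invariants and canonical centers are compatible with smooth morphisms and field extensions. A group action preserving $(\cI,E)$ and $Z$ preserves the canonical center along $Z$ and lifts to its cobordant blow-up.
\end{lemma}

\begin{proof}
There are finitely many strata. Otherwise Lemma \ref{dcc} would give an infinite increasing sequence of values, and semicontinuity an infinite decreasing chain of closed sets. So the scheme $V(\cI)$ is covered by the supports of finitely many certified charts. Now apply Lemma \ref{inherit}(2) and Proposition \ref{center}(2).

This covers automorphisms, and hence abstract groups. An algebraic group $H$ is smooth in characteristic zero, so we may apply the first claim to the action and the projection $H\times X\to X$. Thus the center is stable, and $H$ acts on $R$ fixing $t$.
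\end{proof}

\subsubsection{The invariant at smooth points}
A closed subscheme $Y$ is \emph{smooth and transverse} to $E$ at $p$ if, near $p$, its ideal is generated by some of the free coordinates of an adapted system. This is an open condition.

\begin{lemma}\label{smooth}
$Y$ is smooth and transverse to $E$ at $p\in Y$ if and only if $\inv_p(\cI_Y)$ is a string $(1,\dots,1)$, possibly empty.
\end{lemma}

\begin{proof}
If $\cI_Y=(x_1,\dots,x_k)$ with free $x_i$, give these coordinates weight $1$ and the others weight $0$. Then $f=x_i$, $m=0$, $\delta_0=\partial_i$ are witnesses. Conversely, in a certified chart with invariant $(1,\dots,1)$, condition (W1) forces $m=0$. So $x_i\in\cI_Y$ for $i\le k$ by (W3), while $\cI_Y\subset F_1=(x_1,\dots,x_k)$.
\end{proof}

\subsubsection{Resolution principle}

\begin{proposition}\label{drop}
Let $\sigma\colon B_+\to X$ be the cobordant blow-up of the canonical center of $\cI$ along $Z$. Let $\cJ\supset\sigma^c(\cI)$ be an ideal on $B_+$ that equals $\sigma^c(\cI)$ off $D$. Then for $q\in V(\cJ)$,
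\[
\inv_q(\cJ)<\inv_{\sigma(q)}(\cI)\ \text{ if }\sigma(q)\in Z,\qquad
\inv_q(\cJ)=\inv_{\sigma(q)}(\cI)\ \text{ otherwise.}
\]
\end{proposition}

\begin{proof}
If $\sigma(q)\in Z$, the center is given near $\sigma(q)$ by a certified chart. By Lemma \ref{inherit}(1), $q$ lies in a chart certified for $\sigma^c(\cI)$ with the same invariant, but not in its support. Proposition \ref{center}(2) and \eqref{monotone} give the strict inequality. The other case follows from \eqref{offD} and Lemma \ref{funct}.
\end{proof}

\subsection{Examples}

\begin{example}
Let $f=(x_1+x_2)^2+x_3^7$ and $E=V(x_1x_2)$, as in \cite{W22}. The weights $(\frac12,\frac12,\frac17)$ are certified by
\[
g=\partial_1f,\qquad g=\partial_2f,\qquad g=\partial_3^6(f/7!)=x_3,
\]
with $\delta_0=\partial_1,\partial_2,\partial_3$ respectively. Hence the invariant is $(2_+,2_+,7)$ at the origin. It is smaller at every other point of $V(f)$, and everywhere on the transform of $V(f)$ in $B_+$.
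\end{example}

\begin{example}
The bound $j_\nu\le i$ on the levels is essential. For $f=x_1x_2$ and $E=\emptyset$ the weights $(\frac23,\frac13)$ are admissible, and $x_1=\partial_2f$, $x_2=\partial_1f$. But a witness for $i=1$ must count $\partial_2$ at level $1$, so (W1) fails. The same identities do certify the maximal weights $(\frac12,\frac12)$.
\end{example}

\subsection{Final Conclusions}

\subsubsection{The algorithm}\label{algorithm}
Theorems \ref{principalization} and \ref{embedded} use the same procedure. At stage $i$ we have an ideal $\cI_i$ on $(X_i,E_i)$ and a closed set $S_i\subset V(\cI_i)$.
\begin{itemize}
\item For principalization, $\cI_i$ is the controlled transform and $S_i=V(\cI_i)$.
\item For embedded resolution, $\cI_i$ is the ideal of the strict transform $Y_i$, and $S_i$ is the locus where $Y_i$ is singular or not transverse to $E_i$.
\end{itemize}
In both cases the value of the invariant decides whether a point of $V(\cI_i)$ lies in $S_i$, by Lemma \ref{smooth}. If $S_i$ is empty, stop. Otherwise let $Z_i$ be the stratum in $S_i$ with the largest invariant. It is closed, and we let $X_{i+1}$ be the cobordant blow-up of the canonical center along $Z_i$.

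\emph{Torus actions.} By induction, Lemma \ref{funct} shows that the centers and all transforms are $T_i$-stable. Section \ref{local} and Lemma \ref{quotient} then give (1)--(3) of Theorem \ref{principalization}, and the descent to weighted blow-ups of both quotients.

\emph{Termination.} By Proposition \ref{drop}, the maximal invariant on $S_i$ decreases strictly with $i$. Its length is the codimension of $Z_i$. This is at most $\dim X$, because $Z_i$ is a union of $i$-dimensional orbits and $\dim X_i\le\dim X+i$. By Lemma \ref{dcc}, $S_r$ is empty for some $r$.

\emph{Functoriality.} Let $\widetilde X\to X$ be smooth or a field extension. Suppose that the pull-back of $X_i$, with its data, is $\widetilde X_j\times\GG_m^{i-j}$. Lemma \ref{funct} applies to its projections to $X_i$ and to $\widetilde X_j$. If the preimage of $Z_i$ is empty, the next step pulls back to a trivial one. Otherwise this preimage is the maximal stratum in the preimage of $S_i$, so the centers on $X_i$ and $\widetilde X_j$ have the same pull-back. Blow-ups and transforms commute with flat base change, so the induction continues. Group actions lift by Lemma \ref{funct}.

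\subsubsection{Principalization}

\begin{proof}[Proof of Theorem \ref{principalization}]
Each step splits off the factor $s^N$, and $\cI_r=\cO_{X'}$. So $\cI\cO_{X'}=\cO_{X'}(-D')$ with $D'$ supported on $E_r$. All centers lie over $V(\cI)$, so \eqref{offD} gives the rest of (4).

The components of $E_r$ are $T_r$-stable and $X'\to[X'/T_r]$ is smooth and surjective. Hence $D'$ descends to a divisor with SNC support on the stack. Finally, let $f_1,\dots,f_m$ generate $\cI$ on an open subset of $X$. Its preimage in $X'$ is covered by the $T_r$-stable open sets on which some $f_j$ generates $\cI\cO_{X'}$. There the ratios $f_l/f_j$ are invariant regular functions, so $f_j$ also generates the pull-back of $\cI$ to the geometric quotient.
\end{proof}

\subsubsection{Embedded desingularization}

\begin{proof}[Proof of Theorem \ref{embedded}]
Claims (1)--(3) hold by construction. The stack $[Y'/T_r]$ is smooth because $Y'$ is. Taking invariants of a torus is exact, so $Y'/T_r$ is a closed subscheme of $X'/T_r$.

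Over $\overline K$, Luna's slice theorem \cite{Luna} says the following. Near the image of a closed orbit, the quotient of a smooth affine variety by a reductive group is \'etale locally the quotient of a smooth variety by the stabilizer. Our stabilizers are finite subgroups of a torus, so $Y'/T_r$ has abelian quotient singularities.
\end{proof}

\subsubsection{Nonembedded desingularization}
As usual, we glue the results obtained in local embeddings, using the following standard fact.

\begin{lemma}\label{embeddings}
Let $U\subset X^1$ and $U\subset X^2$ be closed embeddings in smooth schemes of pure dimension $n$. Every $p\in U$ has a neighborhood $U'$ with a closed embedding $U'\subset X^3$ and \'etale maps $X^3\to X^j$, $j=1,2$, whose base change to $U$ is the inclusion $U'\subset U$.
\end{lemma}

\begin{proof}
Embed $U$ diagonally in $X^1\times X^2$. Its tangent space at $p$ injects into those of both factors, so it lies in the graph of an isomorphism between them. Choose $n$ functions vanishing on $U$ whose differentials at $p$ cut out this graph. Near $p$, their zero scheme $X^3$ is \'etale over both $X^j$. The map $U\to X^3\times_{X^j}U$ is there a section of an \'etale morphism, hence an open immersion. It remains to shrink $X^3$.
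\end{proof}

Components of different dimensions need some care, because a smooth morphism need not have constant relative dimension; see \cite[\S2.5.10]{Tem11} and \cite{BMT}. We deal with this by separating them first. For equidimensional $Y$ one has $\gamma=0$ and $W=Y_i$ throughout the next proof, and the procedure is that of Theorem \ref{embedded}.

\begin{proof}[Proof of Theorem \ref{nonembedded}]
Fix $n$ such that $Y$ is covered by open sets $U$ with closed embeddings in smooth schemes $X$ of pure dimension $n$. We construct $Y_i$ together with a sequence of cobordant blow-ups $(X_i,E_i)$ of $(X,\emptyset)$ for every such embedding. The strict transform of $U$ will be $U\times_YY_i$, and the sequences will be compatible with \'etale maps as in Lemma \ref{embeddings}.

\emph{The step.} Let $Y_i^d$ be the strict transform of the union of the $d$-dimensional components of $Y$. Let $\gamma\ge0$ be the largest integer for which one of the schemes
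\[
W^d=Y_i^d\cap Y_i^{d+\gamma}
\]
is nonempty. By maximality of $\gamma$ the $W^d$ are disjoint. Let $W$ be their union, so that $W=Y_i$ if $\gamma=0$. For $p\in W^d$ put
\[
\widetilde{\inv}_p=(\underbrace{1,\dots,1}_{d},\inv_p(\cI_W)),
\]
computed on $(X_i,E_i)$. By Lemmas \ref{embeddings} and \ref{funct}, this does not depend on the embedding.

If $\gamma>0$, let $S=W$. If $\gamma=0$, let $S$ be the closed set where $\widetilde{\inv}$ is not a string of ones. Stop if $S$ is empty. Otherwise let $Z\subset S$ be the locus where $\widetilde{\inv}$ is largest, and blow up the canonical center of $\cI_W$ along $Z$ in each $X_i$. The integer $N$ is determined by this largest value. By the same two lemmas the induced filtrations on $Y_i$ agree on overlaps, and they define $Y_{i+1}$. They are $T_i$-stable, so Lemma \ref{quotient} applies to both $X_i$ and $Y_i$.

\emph{Termination.} The number $\gamma$ cannot increase. If it stays the same, the new $W^d$ lies over the old one. Near it, its ideal contains
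\[
\sigma^c(\cI_{Y_i^d})+\sigma^c(\cI_{Y_i^{d+\gamma}})=\sigma^c(\cI_W),
\]
with equality off $D$. So the maximum of $\widetilde{\inv}$ on $S$ drops, by Proposition \ref{drop}. As in Section \ref{algorithm}, the length of $\inv_p(\cI_W)$ along $Z$ is at most $n$. There are finitely many $d$, so by Lemma \ref{dcc} the process stops. At that point $Y'$ is smooth and transverse to $E_r$.

\emph{The exceptional locus.} By induction, the part of $Y_i$ over $Y^{ns}$ is $Y^{ns}\times T_i$ and misses $E_i$, and hence misses $S$. Conversely, $Y'\smallsetminus E_r$ is smooth and open in $Y\times T_r$, so it lies over $Y^{ns}$. Thus the preimage of the singular locus is the SNC divisor $E_r\cap Y'$. This proves (1)--(4), and (5) follows as in the proof of Theorem \ref{embedded}.

\emph{Independence of $n$.} Replace $X$ by $X\times\AA^1$, with $U$ embedded in $z=0$. By Lemma \ref{inherit}(3), every invariant gains one leading $1$, and the center becomes $\sum_{j\ge0}z^jF_{a-j}$. This induces the same filtration on $z=0$. Its algebra is $R[t^Nz]$, so near the strict transform the new blow-up is $B_+\times\AA^1$. The situation therefore repeats at each stage, and the $Y_i$ do not change.

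\emph{Functoriality.} Let $\widetilde Y\to Y$ be smooth. Lifting equations, we can write it locally as the base change of a smooth morphism $\widetilde X\to X$, of some relative dimension $\rho$. There the preimage of $Y^d$ is $\widetilde Y^{d+\rho}$. Run the procedure for $\widetilde Y$ in a large ambient dimension $\tilde n$, using $\widetilde X\times\AA^{\tilde n-n-\rho}$. Under pull-back, $\widetilde{\inv}$ gains
\[
\rho+(\tilde n-n-\rho)=\tilde n-n
\]
leading ones. This number does not depend on $\rho$, so the order of the values is preserved. Hence at each stage the preimage of $Z$ is either empty or the locus chosen upstairs, with the same $\gamma$. We conclude as in Section \ref{algorithm}. Field extensions are treated in the same way with $\rho=0$, and group actions as in Lemma \ref{funct}.
\end{proof}

\end{document}
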